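\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\lr}{\leq_{LR}}
\newcommand{\nlr}{\not\leq_{LR}}
\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{construct}{Construction}
\newtheorem*{verify}{Verification}

\begin{document}

\title[Least upper bounds in the LR degrees]{Least upper bounds in the LR degrees, lowness for $\Omega$, and summable traces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the LR degrees form neither an upper nor a lower semilattice, and that the same is true of each of their upper cones. In particular, the two halves of a 2-random set never have a least upper bound. We then use graphs of large girth to find two LR-incomparable 2-random sets that do have one.
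\end{abstract}

\maketitle

\section{Introduction}

Nies introduced LR-reducibility to compare oracles by their power to derandomize: $A\lr B$ if every set that is \ml random relative to $B$ is \ml random relative to $A$ \cite{nies05}. This relation is implied by Turing reducibility, and its least degree consists of the $K$-trivial sets \cite{nies05}. Kjos-Hanssen, Miller, and Solomon proved that $A\lr B$ exactly when $B$ compresses strings at least as well as $A$ does, and that the sets LR-above $\emptyset'$ are the uniformly almost everywhere dominating ones \cite{kms}.

Much is known about the resulting degree structure; see \cite[Section 5.6]{niesbook} and the survey \cite{survey}. Lower cones can be uncountable \cite{bls}, and the cone below a set is countable precisely when that set is low for $\Omega$ \cite{miller,bl}. There is no minimal pair of $\Delta^0_2$ LR degrees \cite{barmpalias}. To our knowledge, however, one of the first questions about the structure has remained open: do the LR degrees form an upper semilattice? The Turing join $A\oplus B$ is an upper bound of $A$ and $B$, but it is known not to be the least one in general. For instance, Diamondstone showed that any two low sets have a low c.e.\ LR-upper bound \cite{diamondstone}, although their Turing join may be $\emptyset'$. Such examples eliminate one candidate for the join operation and leave all others standing. Nor can we argue as Miller and Yu did for the $K$-degrees, where some pairs have no upper bound at all \cite{my}.

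We answer the question in the negative. In Section \ref{sec:minimal}, we show that if $A\oplus B$ is low for $\Omega$, then it is a minimal upper bound of $A$ and $B$, so it is the only candidate for their least upper bound. In Section \ref{sec:least}, we take any 2-random $A\oplus B$ and build an upper bound of $A$ and $B$ that is not above $A\oplus B$. It follows that the LR degrees are neither an upper nor a lower semilattice, and we extend this to every upper cone. Section \ref{sec:girth} shows that the independence of $A$ and $B$ matters: two suitably correlated 2-random sets can be LR-incomparable and still have a least upper bound.

The main construction resembles in outline that of Franklin and Solomon, who adapted the Kleene-Post-Spector exact pair construction to bound a countable ideal of degrees that are low for isomorphism without losing that property \cite[Theorem 2.1]{fs}. They make finite extensions over an infinite side condition that guarantees an upper bound. For each lowness requirement, either some compatible extension settles it permanently, or a search through the compatible extensions produces something that the side condition already controls. For them, the side condition is a finite set of columns. For us, it is a list of the initial segments of $A$ and $B$ together with a small allowance for false entries. Forcing with an allowance of this kind is a form of amoeba forcing, and related arguments appear in the study of almost everywhere domination \cite{cgm}.

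We follow \cite{dh} for notation and background, and \emph{random} always means \ml random. We allow functions and sequences over finite alphabets as oracles. It will be convenient to view $A\oplus B$ as a sequence over the alphabet $\{0,1\}^2$, so that $(A\oplus B)\restr s$ is the pair $(A\restr s,B\restr s)$. We write $m^X(x)=2^{-K^X(x)}$, where $K$ is prefix-free complexity. The following facts will be used without further comment.
\begin{itemize}
\item If $v$ is a nonnegative function that is left-c.e.\ in $X$ and $\sum_x v(x)<\infty$, then $v\leq c\cdot m^X$ for some constant $c$. This is the coding theorem.
\item $A\lr B$ if and only if $m^A\leq c\cdot m^B$ for some constant $c$ \cite{kms}.
\item $A\oplus B$ is random if and only if $A$ is random and $B$ is random relative to $A$. This is van Lambalgen's theorem.
\item A 2-random set belongs to no null $\Pi^0_2$ class.
\end{itemize}

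\section{Minimal upper bounds}\label{sec:minimal}

A set $X$ is \emph{low for $\Omega$} if Chaitin's $\Omega$ is random relative to $X$. This property is closed downward under $\lr$ by definition, and every 2-random set has it \cite{nst}.

\begin{thm}\label{thm:minimal}
Suppose that $A\oplus B$ is low for $\Omega$. If $A,B\lr E\lr A\oplus B$, then $A\oplus B\lr E$.
\end{thm}

This theorem can also be obtained by relativizing known results on $K$-triviality from \cite{bdnm,nies05}. We give a direct proof because it is short and because we will need its lemmas in both of the remaining sections.

\begin{notation}
Let $p_0,p_1,\ldots$ be an effective list, without repetitions, of the halting programs of the universal prefix-free machine. We set
\[
w_s=2^{-|p_s|},\qquad \Omega_s=\sum_{r<s}w_r,\qquad t_s=\Omega-\Omega_s=\sum_{r\geq s}w_r .
\]
The \emph{weight} of a set $F$ of strings is $\sum_{\tau\in F}w_{|\tau|}$.
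\end{notation}

We work with a variant of the traces of Terwijn and Zambella \cite{tz} in which the sizes of the components are bounded only on average. Summable c.e.\ sets play a similar role in \cite{kms}.

\begin{definition}
A \emph{summable trace} relative to $D$ is a sequence $(T_s)_{s\in\omega}$ of finite sets, uniformly c.e.\ in $D$, such that $\sum_s w_s|T_s|<\infty$. It \emph{traces} a function $f$ if $f(s)\in T_s$ for every $s$.
\end{definition}

\begin{lemma}\label{lem:trace}
If $Y\lr D$, then every $f\leq_T Y$ has a summable trace relative to $D$.
\end{lemma}

\begin{proof}
The function that sends $\langle s,f(s)\rangle$ to $w_s$ and all other numbers to $0$ is $Y$-computable and summable. Hence there is an integer $c$ such that $c\cdot m^D(\langle s,f(s)\rangle)>w_s$ for all $s$. Let $T_s=\{y\mid c\cdot m^D(\langle s,y\rangle)>w_s\}$. These sets are uniformly c.e.\ in $D$, and $\sum_s w_s|T_s|\leq c$.
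\end{proof}

The next lemma is the argument of Ku\v{c}era and Slaman \cite{ks}, carried out relative to an oracle.

\begin{lemma}\label{lem:tails}
Let $X$ be low for $\Omega$, and let $(\alpha_s)$ be an $X$-computable nondecreasing sequence of rationals with a finite limit $\alpha$. Then there is a constant $C$ such that $\alpha-\alpha_s\leq Ct_s$ for all $s$.
\end{lemma}

\begin{proof}
For each $k$, define rationals $b_s$ and $e_s$ by
\[
b_0=0,\qquad e_s=b_s+2^{-k}(\alpha_{s+1}-\alpha_s),\qquad b_{s+1}=\max(\Omega_{s+1},e_s).
\]
The open set $V_k=\bigcup_s(b_s,e_s)$ is $\Sigma^0_1$ in $X$ uniformly in $k$, and it has measure $2^{-k}(\alpha-\alpha_0)$. Since $\Omega$ is random relative to $X$, we can fix $k$ with $\Omega\notin V_k$. As $\Omega$ is irrational, an induction shows that $b_s<\Omega$ and $e_s<\Omega$ for every $s$. For $r\geq s$ we have $e_r\geq \Omega_s+2^{-k}(\alpha_{r+1}-\alpha_s)$. Letting $r$ tend to infinity gives $\alpha-\alpha_s\leq 2^kt_s$.
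\end{proof}

For sets that are low for $\Omega$, Lemma \ref{lem:trace} has a converse. In fact, it is enough to trace the initial segments of the set on levels that carry a fixed fraction of each tail $t_s$.

\begin{lemma}\label{lem:marks}
Let $X$ be a sequence over a finite alphabet that is low for $\Omega$. Let $\psi$ be a $\{0,1\}$-valued partial $D$-computable function on strings, and call $\tau$ \emph{marked} if $\psi(\tau)=1$. Suppose that
\begin{enumerate}
\item[(M1)] $\psi(X\restr s)$ converges for every $s$,
\item[(M2)] the set of marked strings has finite weight, and
\item[(M3)] there is a $\gamma>0$ such that for every $s$,
\[
\sum\{w_r\mid r\geq s \text{ and } X\restr r\text{ is marked}\}\geq\gamma t_s .
\]
\end{enumerate}
Then $X\lr D$. In particular, $X\lr D$ whenever $s\mapsto X\restr s$ has a summable trace relative to $D$.
\end{lemma}

\begin{proof}
For a string $\tau$, let $H(\tau)$ be the set of programs of length less than $|\tau|$ on which the universal machine with oracle $\tau$ halts in fewer than $|\tau|$ steps. These sets are finite, uniformly computable, and increasing in $\tau$, and the empty string has $H(\tau)=\emptyset$. Put $\alpha_0=0$ and $\alpha_{s+1}=\sum_{p\in H(X\restr s)}2^{-|p|}$. Let $C$ be given by Lemma \ref{lem:tails} for this sequence, and choose an integer $\kappa$ with $\kappa\gamma>C$.

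We think of each $p\in H(\tau)$ as being owed the amount $2^{-|p|}$, and we have the marked strings pay these debts. Suppose that $\psi$ converges on every initial segment of $\tau$, including $\tau$ itself. By recursion, the proper initial segments of $\tau$ have already made their payments, and we subtract these from the debts. If $\tau$ is not marked, it pays nothing. If $\tau$ is marked, it goes through $H(\tau)$ in lexicographic order and pays what remains of each debt, stopping when it has spent $\kappa w_{|\tau|}$ or when nothing more is owed.

Let $v(x)$ be the sum, over all such $\tau$, of the amounts that $\tau$ pays to programs whose output with oracle $\tau$ is $x$. Then $v$ is left-c.e.\ in $D$, and $\sum_x v(x)$ is finite by (M2).

By (M1), the payments are defined all along $X$. We claim that there are infinitely many $s$ such that nothing is owed once $X\restr s$ has paid. If not, let $s$ be least such that something is still owed after $X\restr r$ has paid, for every $r\geq s$. Then $s>0$, and nothing is owed after $X\restr(s-1)$ has paid. Every marked $X\restr r$ with $r\geq s$ spends the full amount $\kappa w_r$, so by (M3) these strings spend at least $\kappa\gamma t_s>Ct_s$ in all. But they pay only programs outside $H(X\restr(s-1))$, and those programs are owed a total of $\alpha-\alpha_s\leq Ct_s$. This contradiction proves the claim.

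Every program that halts with oracle $X$ is therefore paid in full by initial segments of $X$. Hence $m^X\leq v$, and so $X\lr D$.

For the last statement, let $(T_s)$ be the trace. We set $\psi(\tau)=1$ if $\tau\in T_{|\tau|}$ and leave $\psi(\tau)$ undefined otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Let $X=A\oplus B$. Applying Lemma \ref{lem:trace} twice and taking unions, we get a summable trace $(T_s)$ relative to $E$ such that $T_s$ contains both $A\restr s$ and $B\restr s$. Fix an $E$-computable enumeration of this trace, let $T_{r,s}$ be the part of $T_r$ enumerated by stage $s$, and put $\alpha_s=\sum_{r<s}w_r|T_{r,s}|$. Since $E\lr X$, the set $E$ is low for $\Omega$. By Lemma \ref{lem:tails}, there is a $C$ such that for all $s$,
\[
\sum_{r\geq s}w_r|T_r|\leq\alpha-\alpha_s\leq Ct_s .
\]
Fix an integer $N>2C$. The levels $r\geq s$ with $|T_r|>N$ then contribute at most $t_s/2$ to the sum $t_s=\sum_{r\geq s}w_r$.

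Given binary strings $\sigma$ and $\tau$ of the same length $r$, we wait for both to enter $T_r$. If they do, we set $\psi(\sigma,\tau)=1$ if both are among the first $N$ elements enumerated into $T_r$, and we set $\psi(\sigma,\tau)=0$ otherwise. Condition (M1) is clear. At most $N^2$ pairs are marked on each level, which gives (M2). Since $X\restr r$ is marked whenever $|T_r|\leq N$, condition (M3) holds with $\gamma=1/2$. Lemma \ref{lem:marks} now shows that $X\lr E$.
\end{proof}

\section{Least upper bounds}\label{sec:least}

By Theorem \ref{thm:minimal}, a pair whose join is low for $\Omega$ will have no least upper bound if we can find any upper bound that is not above that join.

\begin{thm}\label{thm:main}
Let $A\oplus B$ be 2-random. Then there is a $D$ such that $A\lr D$ and $B\lr D$ but $A\oplus B\nlr D$.
\end{thm}

Our oracle will list the initial segments of $A$ and $B$ along with some other strings. Hiding each of $A$ and $B$ among $L$ candidates costs weight proportional to $L$, but it leaves $L^2$ candidates for the pair. This disparity is what allows us to meet the lowness requirements.

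\begin{notation}
We use $d$, $e$, and $f$ for finite sequences of binary strings, viewed as initial segments of a function $D\colon\omega\to2^{<\omega}$. We define $m^d$ in the same way as $m^D$, using only computations that make no queries outside the domain of $d$. Thus $m^d$ is left-c.e.\ uniformly in $d$ and increases with $d$. Moreover, $\sum_x m^d(x)\leq1$ and $m^D(x)=\sup_n m^{D\restr n}(x)$.

For $d\subseteq e$ and sets $U$ and $V$, the \emph{excess} $\ex_{U,V}(d,e)$ is the weight of the set of strings that occur in $e$, do not occur in $d$, and are initial segments of neither $U$ nor $V$. It is computable from $U\oplus V$, and for $d\subseteq e\subseteq f$ we have
\[
\ex_{U,V}(d,f)=\ex_{U,V}(d,e)+\ex_{U,V}(e,f).
\]
\end{notation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X=A\oplus B$. We build a function $D\colon\omega\to2^{<\omega}$ whose range has finite weight and that meets the following requirements for all $n\geq0$ and $c\geq1$.

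\begin{description}
\item[$\mathcal{P}_n$] $A\restr n$ and $B\restr n$ are in the range of $D$.
\item[$\mathcal{N}_c$] There is an $s$ such that $m^D(X\restr s)\leq w_s/c$.
\end{description}

The $\mathcal P$ requirements will make $D$ an upper bound, and the $\mathcal N$ requirements will keep it from bounding $X$. At each stage we will have a finite sequence $d$ and a rational $\varepsilon>0$ that bounds all future excess.

We first describe the pairs for which $\mathcal N_c$ could not be met from such a position. Let $S(d,\varepsilon,c)$ be the class of pairs $(U,V)$ with the following property: for every $e\supseteq d$ with $\ex_{U,V}(d,e)<\varepsilon$, every rational $\delta>0$, and every $s$, there is an $f\supseteq e$ such that
\[
\ex_{U,V}(e,f)<\delta\qquad\text{and}\qquad m^f(U\restr s,V\restr s)>w_s/c .
\]
This is a $\Pi^0_2$ class.

\begin{lemma}\label{lem:null}
Each class $S(d,\varepsilon,c)$ is null.
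\end{lemma}

\begin{proof}
Suppose that $S=S(d,\varepsilon,c)$ has positive measure. We will find a finite sequence $e$ with $\sum_x m^e(x)>1$.

We begin by choosing the parameters. Lemma \ref{lem:tails}, applied with a computable oracle to the sequences $\Omega_{\lfloor s/2\rfloor}$ and $s/(s+1)$, gives a $C$ such that for all $k$,
\[
t_k\leq Ct_{2k}\qquad\text{and}\qquad \frac1{k+1}\leq Ct_k .
\]
For large $k$, let $L=2^\ell$ be the largest power of $2$ with $4Lt_k\leq\varepsilon$. Then $L\leq\varepsilon C(k+1)/4$, so $\ell\leq k$ once $k$ is large enough. Also $L>\varepsilon/(8t_k)$, so
\[
L^2t_{2k}>\frac{\varepsilon^2}{64\,C\,t_k},
\]
and the right side tends to infinity with $k$. By the Lebesgue density theorem, for every large enough $k$ there are strings $\sigma$ and $\tau$ of length $k$ such that $S$ has relative measure greater than $1/2$ in $[\sigma]\times[\tau]$. We fix such $k$, $\sigma$, and $\tau$ with $\ell\leq k$ and $L^2t_{2k}>2c$. We then fix $n>2k$ such that
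\begin{equation}\label{eq:big}
L^2(t_{2k}-t_n)>2c .
\end{equation}

Choose sets $U_1,\ldots,U_L$, one above each extension of $\sigma$ of length $k+\ell$, and sets $V_1,\ldots,V_L$, one above each extension of $\tau$ of length $k+\ell$. If these choices are made independently and uniformly at random, then the expected size of
\[
I=\{(i,j)\mid (U_i,V_j)\in S\}
\]
is greater than $L^2/2$. We can therefore fix them so that $|I|>L^2/2$. Let $F$ be the set of all initial segments of these $2L$ sets that have length greater than $k$. The weight of $F$ is at most $2Lt_k\leq\varepsilon/2$.

List the triples $(i,j,s)$ with $(i,j)\in I$ and $2k\leq s<n$, and let $M$ be their number. We define $d=e_0\subseteq e_1\subseteq\cdots\subseteq e_M$ by handling one triple at each step. If $(i,j,s)$ is the triple for step $q<M$, we choose $e_{q+1}\supseteq e_q$ so that
\[
\ex_{U_i,V_j}(e_q,e_{q+1})<\frac{\varepsilon}{2M}\qquad\text{and}\qquad m^{e_{q+1}}(U_i\restr s,V_j\restr s)>\frac{w_s}{c}.
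\]
Since $(U_i,V_j)\in S$, this choice is possible provided that $\ex_{U_i,V_j}(d,e_q)<\varepsilon$. To check this inequality, consider a string that first appeared at an earlier step and was not counted in the excess at that step. It is an initial segment of one of our $2L$ sets. Hence either it belongs to $F$, or it has length at most $k$ and is an initial segment of $U_i$ or $V_j$. It follows that
\[
\ex_{U_i,V_j}(d,e_q)\leq\frac\varepsilon2+q\cdot\frac{\varepsilon}{2M}<\varepsilon .
\]

Because $2k\geq k+\ell$, different triples give different pairs $(U_i\restr s,V_j\restr s)$. By \eqref{eq:big},
\[
\sum_x m^{e_M}(x)\geq|I|\cdot\frac{t_{2k}-t_n}{c}>1,
\]
which is impossible.
\end{proof}

Since $X$ is 2-random, $(A,B)$ lies in none of the classes $S(d,\varepsilon,c)$. For the rest of the proof we write $\ex$ for $\ex_{A,B}$.

\begin{construct}
We start with the empty sequence $d_0$ and with $\varepsilon_0=1$.

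Suppose that $d_n$ and $\varepsilon_n$ have been defined, and let $c=n+1$. As $(A,B)\notin S(d_n,\varepsilon_n,c)$, we can choose an $e\supseteq d_n$ with $\ex(d_n,e)<\varepsilon_n$, a rational $\delta>0$, and an $s$ such that
\begin{equation}\label{eq:forced}
m^f(X\restr s)\leq w_s/c\quad\text{for every $f\supseteq e$ with $\ex(e,f)<\delta$.}
\end{equation}
We obtain $d_{n+1}$ by appending $A\restr n$ and $B\restr n$ to $e$, which meets $\mathcal P_n$ and adds no excess. We then set
\[
\varepsilon_{n+1}=\min\{\delta,\ \varepsilon_n-\ex(d_n,e)\}.
\]
In the end, we let $D=\bigcup_n d_n$.
\end{construct}

\begin{verify}
By additivity of the excess and induction on $r\geq n$, we have $\ex(d_n,d_r)+\varepsilon_r\leq\varepsilon_n$. In particular, $\ex(d_n,d_r)<\varepsilon_n$.

Taking $n=0$, we see that the range of $D$ has weight at most $1+2\Omega$. The sets $T_s=\operatorname{range}(D)\cap2^s$ thus form a summable trace relative to $D$, and by the $\mathcal P$ requirements it traces both $s\mapsto A\restr s$ and $s\mapsto B\restr s$. Both $A$ and $B$ are low for $\Omega$, so Lemma \ref{lem:marks} gives $A\lr D$ and $B\lr D$.

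Next, let $e$, $\delta$, and $s$ be the objects chosen for $c=n+1$. For every $r>n$ we have
\[
\ex(e,d_r)=\ex(d_{n+1},d_r)<\varepsilon_{n+1}\leq\delta .
\]
By \eqref{eq:forced}, $m^{d_r}(X\restr s)\leq w_s/c$ for all such $r$, and so $\mathcal N_c$ is met. On the other hand, the coding theorem gives a constant $c_0$ with $w_s\leq c_0\cdot m^X(X\restr s)$ for all $s$. Hence $m^X$ is not bounded by any constant multiple of $m^D$, and $X\nlr D$. \qedhere
\end{verify}
\end{proof}

\begin{cor}\label{cor:semilattice}
The LR degrees are neither an upper nor a lower semilattice. More precisely, if $A\oplus B$ is 2-random and $D$ is as in Theorem \ref{thm:main}, then $A$ and $B$ have no least upper bound, and $A\oplus B$ and $D$ have no greatest lower bound.
\end{cor}

\begin{proof}
A least upper bound of the first pair, or a greatest lower bound of the second, would be a set $E$ that is LR-above both $A$ and $B$ and LR-below both $A\oplus B$ and $D$. Theorem \ref{thm:minimal} would then give $A\oplus B\lr E\lr D$.
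\end{proof}

Thus almost every pair of sets has no least upper bound. The same failure occurs above any given degree. This does not follow from relativization alone, because a set that is LR-above $Z$ need not compute $Z$. To close that gap we use two further results.
\begin{itemize}
\item If $g\colon\omega\to\omega$ is computable, $\sum_s2^{-g(s)}$ is finite and random, and $K(E\restr s)\leq g(s)+O(1)$, then $E$ is $K$-trivial \cite{bdnm}.
\item If $E$ is $K$-trivial, then $K\leq K^E+O(1)$ \cite{nies05}.
\end{itemize}

\begin{thm}\label{thm:cone}
For every $Z$, the LR degrees above that of $Z$ are neither an upper nor a lower semilattice.
\end{thm}

\begin{proof}
Let $A\oplus B$ be 2-random relative to $Z$, and let $X=Z\oplus A\oplus B$. By van Lambalgen's theorem relative to $Z$, the real $\Omega^Z$ is random relative to $X$. All of our proofs so far remain valid if we add $Z$ to every oracle and replace $\Omega$ and $w_s$ by $\Omega^Z$ and $w^Z_s$. In this form, Theorem \ref{thm:main} gives a $D$ such that $Z\oplus A$ and $Z\oplus B$ are LR-below $Z\oplus D$, while $X\nlr Z\oplus D$. As in Corollary \ref{cor:semilattice}, it suffices to show that no set $E$ is LR-above both $Z\oplus A$ and $Z\oplus B$ and LR-below both $X$ and $Z\oplus D$.

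Suppose that $E$ is such a set, and let $g(s)=-\log_2w^Z_s$. Since $Z\lr E$, we have
\[
K^E(E\restr s)\leq K^E(s)+O(1)\leq K^Z(s)+O(1)\leq g(s)+O(1).
\]
Since $E\lr X$ and $E\lr Z\oplus D$, it follows that
\begin{equation}\label{eq:cone}
K^X(E\restr s)\leq g(s)+O(1)\quad\text{and}\quad K^{Z\oplus D}(E\restr s)\leq g(s)+O(1).
\end{equation}

The function $g$ is $X$-computable, and $\sum_s2^{-g(s)}=\Omega^Z$ is random relative to $X$. The first inequality in \eqref{eq:cone} and the two quoted results, relativized to $X$, therefore give $X\oplus E\lr X$. In particular $Z\oplus E\lr X$, and $\Omega^Z$ is random relative to $Z\oplus E$. The relativized Theorem \ref{thm:minimal} now yields $X\lr Z\oplus E$.

By the second inequality in \eqref{eq:cone}, for a suitable constant $c$ the sets
\[
T_s=\{\tau\in2^s\mid K^{Z\oplus D}(\tau)\leq g(s)+c\}
\]
trace $s\mapsto E\restr s$. They are uniformly c.e.\ in $Z\oplus D$, and $\sum_sw^Z_s|T_s|\leq2^c$. The relativized Lemma \ref{lem:marks} gives $Z\oplus E\lr Z\oplus D$. Hence $X\lr Z\oplus D$, contrary to the choice of $D$.
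\end{proof}

Since there are 2-random sets computable from $\emptyset''$, Corollary \ref{cor:semilattice} applies to some pairs of $\Delta^0_3$ sets. Our method does not reach the $\Delta^0_2$ sets, because a $\Delta^0_2$ set that is low for $\Omega$ is $K$-trivial (see \cite{dh}). We therefore leave open whether the c.e.\ or the $\Delta^0_2$ LR degrees form an upper semilattice.

\section{Graphs of large girth}\label{sec:girth}

One might now guess that incomparable LR degrees never have a least upper bound, at least when their join is low for $\Omega$. However, the proof of Lemma \ref{lem:null} relies on being able to combine most candidates for $A$ with most candidates for $B$. If the admissible pairs are instead the edges of a graph without short cycles, then a small set of candidates spans only linearly many of them. In that situation we reach the opposite conclusion.

\begin{thm}\label{thm:join}
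There are 2-random sets $A$ and $B$ that are LR-incomparable and for which $A\oplus B$ is the least upper bound in the LR degrees.
\end{thm}

\begin{proof}
We first recall a standard source of graphs with no short cycles. Suppose that $\pi_{c,j}$, for $c<N$ and $j<2$, are permutations of the binary strings of length $\ell$. Their \emph{graph} is the bipartite multigraph whose two sides are copies of this set of strings and which has, for each $a$, $c$, and $j$, an edge of \emph{color} $c$ from $a$ on the left to $\pi_{c,j}(a)$ on the right. We count two parallel edges as a cycle of length $2$.

\begin{lemma}\label{lem:girth}
Given $N\geq1$, we can compute an $\ell\geq1$ and permutations $\pi_{c,j}$ whose graph has no cycle of length at most $2N$.
\end{lemma}

\begin{proof}
Free groups are residually finite $2$-groups \cite{iwasawa}. Taking a finite product of quotients, we obtain a finite $2$-group $G$ with elements $g_{c,j}$ such that no nonempty reduced word of length at most $2N$ in these elements equals the identity. We identify $G$ with the binary strings of length $\ell=\log_2|G|$ and set $\pi_{c,j}(a)=ag_{c,j}$.

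Each vertex meets exactly one edge for each pair $(c,j)$, so consecutive edges of a cycle come from different pairs. A cycle thus spells a reduced word of the same length that equals the identity, and its length must exceed $2N$. Since suitable permutations exist, we can find them by a search.
\end{proof}

\begin{construct}
Let $n_0=0$. Given $n_i$, apply Lemma \ref{lem:girth} with $N_i=4^{n_i}$ to get a length $\ell_i$ and permutations $\pi^i_{c,j}$ with graph $H_i$. We identify the $N_i$ colors of $H_i$ with the pairs of binary strings of length $n_i$, and we put $n_{i+1}=n_i+\ell_i$.

Let $A\oplus R$ be 2-random, and let $a_i$ be the block of $A$ on the interval $[n_i,n_{i+1})$. We define the corresponding blocks $b_i$ of $B$ by recursion:
\[
c_i=(A\restr n_i,B\restr n_i),\qquad b_i=\pi^i_{c_i,R(i)}(a_i).
\]
Thus $a_i$ and $b_i$ are joined in $H_i$ by an edge whose color records everything that precedes them.
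\end{construct}

\begin{verify}
Let $X=A\oplus B$. Since $X\leq_T A\oplus R$, the sequence $X$ is low for $\Omega$. Since $H_i$ has no parallel edges, $c_i$, $a_i$, and $b_i$ determine $R(i)$, and so $R\leq_T X$.

For each fixed $R$, an induction on $i$ shows that the construction maps the possible values of $A\restr n_i$ bijectively to the possible values of $B\restr n_i$. The map $(A,R)\mapsto(B,R)$ is therefore a computable measure-preserving bijection with a computable inverse, and $B\oplus R$ is 2-random as well. It follows that $A$ and $B$ are 2-random and that $R$ is random relative to each of them.

Now let $D$ be any LR-upper bound of $A$ and $B$. For each $s$, let $i(s)$ be the least $i$ with $n_i\geq s$. By Lemma \ref{lem:trace}, the functions $s\mapsto a_{i(s)}$ and $s\mapsto b_{i(s)}$ have summable traces $(T_s)$ and $(T'_s)$ relative to $D$. We may assume that $T_s$ and $T'_s$ consist of left and right vertices of $H_{i(s)}$, respectively. Let $M_s$ be the set of colors of the edges between $T_s$ and $T'_s$. These sets are uniformly c.e.\ in $D$, and $c_{i(s)}\in M_s$.

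To bound $|M_s|$, select one edge between $T_s$ and $T'_s$ of each color in $M_s$. We have selected at most $N_{i(s)}$ edges, so they contain no cycle. They form a forest on at most $|T_s|+|T'_s|$ vertices, and hence
\[
|M_s|\leq|T_s|+|T'_s|.
\]
Cutting both strings of each color in $M_s$ down to length $s$, we obtain a summable trace of $s\mapsto X\restr s$ relative to $D$. By Lemma \ref{lem:marks}, $X\lr D$. So $X$ is the least upper bound of $A$ and $B$.

Finally, suppose that $B\lr A$. Then $A$ is an upper bound of the pair, so $R\leq_T X\lr A$. As $R$ is random relative to $A$, it would be random relative to itself, which is impossible. The same argument with $A$ and $B$ exchanged rules out $A\lr B$. \qedhere
\end{verify}
\end{proof}

\end{document}
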